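\documentclass[12pt]{amsart}

\usepackage[hypertexnames=false, colorlinks, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The 4-move conjecture for 3-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Nakanishi's 4-move conjecture for all knots of trunk at most six, and in particular for all 3-bridge knots. We also answer Kawauchi's question for two-component links of trunk at most six, and Boyle and Chen's question on type B unknotting for strongly invertible knots in symmetric 3-bridge position.
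\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A \emph{4-move} inserts or deletes four consecutive half-twists between two strands of a link, regardless of how the strands are oriented. Two links are \emph{4-equivalent} if they are related by 4-moves and isotopies. With two half-twists in place of four this is a crossing change, which unknots every knot. The corresponding statement for 4-moves has been open since 1979.

\begin{conjecture}[Nakanishi {\cite[Conjecture B]{NS87}, \cite[1.59(3)(a)]{Kir97}}] \label{conj:nakanishi}
Every knot is 4-equivalent to the unknot.
\end{conjecture}

The conjecture has been verified through 12 crossings. The main infinite families for which it is known are algebraic knots, closed 3-braids, and knots built on Conway's polyhedron $6^*$; see \cite{DJKS11} and the survey \cite{Prz16}. Askitas recently showed that 4-moves can always make the Alexander polynomial trivial \cite{Ask26}. For 3-bridge knots it was known that the natural quandle obstruction vanishes \cite{NP06} (see also \cite{BHT13}), but to our knowledge the conjecture itself was open.

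The \emph{trunk} of a link \cite{Oza10} is the least number $k$ such that the link has a Morse position meeting every regular level sphere in at most $k$ points. It is at most twice the bridge number, and there are knots of trunk six with arbitrarily large bridge number. Our main result is the following.

\begin{restatable}{theorem}{main}
\label{thm:main}
Every knot of trunk at most six is 4-equivalent to the unknot. In particular, Conjecture \ref{conj:nakanishi} holds for all 3-bridge knots.
\end{restatable}

Our approach is to sweep down through the knot, keeping the tangle above the current level trivial. The only difficulty occurs at a minimum, where two strings are joined along an arc which may be arbitrarily complicated. Call this arc \textbf{primitive} if the minimum cancels against a maximum; see Definition \ref{def:primitive}. We show that this can always be arranged.

\begin{restatable}{theorem}{primitive}
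\label{thm:primitive}
Let $T$ be a trivial tangle with two or three strings, and let $\beta$ be an arc in the boundary sphere joining endpoints of different strings. Then $T$ is 4-equivalent, relative to the boundary, to a trivial tangle for which $\beta$ is primitive.
\end{restatable}

The proof does not simplify $\beta$ directly. Instead we show that the conclusion passes from one arc to a suitable disjoint arc, and that any two arcs are linked by a chain of such steps. Each step takes place in a disk with four marked points, where it follows from a double coset decomposition of the 4-strand braid group modulo fourth powers of half-twists.

We describe further consequences in Section \ref{subsec:links}, and an equivariant counterpart in Section \ref{subsec:B}.

\subsection{Links and algebraic tangles} \label{subsec:links}
Kawauchi asked whether link homotopic links are 4-equivalent \cite[1.59(3)(b)]{Kir97}. The answer is no for three components \cite{DP04}. For two components the question is open, and it asks whether the unlink and the Hopf link represent all classes.

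\begin{restatable}{theorem}{links}
\label{thm:links}
A two-component link of trunk at most six is 4-equivalent to the unlink if its linking number is even, and to the Hopf link if its linking number is odd.
\end{restatable}

Theorem \ref{thm:main} also survives the insertion of algebraic tangles. Since $6^*$ is the projection of a closed 3-braid, the next statement contains all three of the families listed above.

\begin{restatable}{corollary}{algebraic}
\label{cor:algebraic}
Consider a link diagram in Morse position which meets every horizontal line in at most six points. Any knot obtained from it by replacing crossings with algebraic tangles is 4-equivalent to the unknot.
\end{restatable}

\subsection{Type B unknotting} \label{subsec:B}
Boyle and Chen \cite{BC24} divide the symmetric crossing changes of a strongly invertible knot $K$ into three types. A \textbf{type B move} passes two strands which are exchanged by the symmetry through one another at a point of the axis, and $\widetilde{u}_B(K)$ is the least number of type B moves which unknot $K$. They ask whether $\widetilde{u}_B(K)$ is always finite, and they show that a positive answer implies Conjecture \ref{conj:nakanishi}. We give a positive answer for knots with a 3-bridge position compatible with the symmetry; see Definition \ref{def:symmetric}.

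\begin{restatable}{theorem}{typeB}
\label{thm:typeB}
If $K$ is a symmetrically 3-bridge strongly invertible knot, then $\widetilde{u}_B(K) < \infty$.
\end{restatable}

This does not follow from Theorem \ref{thm:main}, because a type B move allows only those 4-moves in the quotient which involve the axis. It applies to $J \# rJ$ for every 2-bridge knot $J$, with the symmetry exchanging the summands. Boyle and Chen found an unknotting sequence when $J$ is the trefoil, and gave only a lower bound when $J$ is the figure-eight knot.

\subsection{Earlier ideas}
Quotients of braid groups by powers of half-twists were studied by Coxeter \cite{Cox59}. The group in Section \ref{sec:braids} is modelled on the symmetry group of his complex honeycomb $4\{3\}4\{3\}4$ \cite{Cox74}, and Lemma \ref{lemma:lattice} recovers its translation lattice. The connectivity argument in Section \ref{sec:three} is an instance of a method of Putman \cite{Put08}. The abelian subgroup in Section \ref{sec:typeB} was suggested by the theorem of Fulton and Deligne that complements of nodal plane curves have abelian fundamental group \cite{Ful80,Del81}. We prove the facts we need directly.

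\subsection{Questions}
Conjecture \ref{conj:nakanishi} and the question of Boyle and Chen both remain open in general. The proof of Theorem \ref{thm:primitive} depends on the complement of an arc containing only four marked points, and it does not extend to four strings.

\begin{question}
Is every 4-bridge knot 4-equivalent to the unknot? Is this at least true for all torus knots $T(4,n)$?
\end{question}

\begin{question}
If $J$ is 4-equivalent to the unknot, is $\widetilde{u}_B(J \# rJ)$ finite? The converse is proved in \cite{BC24}.
\end{question}

\section{Tangles and primitive arcs} \label{sec:tangles}

An \emph{$n$-string tangle} is a union $T$ of $n$ disjoint properly embedded arcs in a 3-ball $B$. We do not allow closed components. The points of $\partial T$ are the \emph{marked points} of $\partial B$. An \emph{arc} in a surface with marked points always means an embedded arc which meets the marked points exactly in its two ends.

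A \emph{bridge disk} for a string $s$ is a disk in $B$ which meets $T$ in $s$, meets $\partial B$ in an arc $r$, and has boundary $s \cup r$. We call $r$ a \emph{shadow} of $s$. A tangle is \emph{trivial} if its strings have pairwise disjoint bridge disks. For tangles, 4-equivalence is taken relative to the boundary, and we call a tangle \textbf{4-trivial} if it is 4-equivalent to a trivial one. Note that a 4-move does not change which marked points are joined by a string.

Let $D \subset \partial B$ be a disk containing $k$ marked points. We identify its mapping class group with the braid group $B_k$, and write $N_k$ for the normal closure of $\sigma_1^4$. For $g \in B_k$, let $gT$ be the tangle obtained by inserting the braid $g$ in a collar of $D$. This is the image of $T$ under a homeomorphism of $B$ extending $g$. Hence if $T$ is trivial and has a shadow $r$, then $gT$ is trivial and has the shadow $g(r)$. If $g \in N_k$, then $gT$ is 4-equivalent to $T$.

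Two tangles can be glued along disks in their boundaries which contain the same number of marked points. If this number is zero or one, then gluing trivial tangles gives a trivial tangle. Indeed, we can arrange that the shadows miss the gluing disks, apart from a common radius ending at the marked point if there is one. The bridge disks then fit together.

\begin{definition} \label{def:primitive}
An arc $\beta \subset \partial B$ is \textbf{primitive} for a trivial tangle $T$ if some shadow meets $\beta$ in exactly one point, which is an endpoint of both.
\end{definition}

\begin{lemma} \label{lemma:primitive}
Let $\beta$ be primitive for the trivial tangle $T$.
\begin{enumerate}
\item Every string with no endpoint on $\beta$ has a shadow disjoint from $\beta$.
\item Gluing any trivial tangle $R$ to $T$ along a regular neighborhood $E$ of $\beta$ in $\partial B$ gives a trivial tangle.
\end{enumerate}
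\end{lemma}

\begin{proof}
Let $r$ be a shadow as in Definition \ref{def:primitive}, belonging to a string $s$ with bridge disk $\Delta$. Let $D \subset \partial B$ be a regular neighborhood of $r \cup \beta$. It contains three marked points, and we may assume that $E \subset D$. Let $B'$ be a regular neighborhood of $D \cup \Delta$ in $B$, let $B''$ be the closure of its complement, and let $F = B' \cap B''$. Then $T \cap B'$ consists of $s$ and a short arc ending at the endpoint of $\beta$ not on $r$, and the disk $F$ meets $T$ once. The pair $(B'', T \cap B'')$ is homeomorphic to $(B, T - s)$, so it is trivial.

A string with no endpoint on $\beta$ lies in $B''$ and has a bridge disk there. Since $F$ contains only one marked point, which is not on this string, we can isotope the bridge disk off $F$. It is then a bridge disk in $B$ whose shadow misses $D$. This proves (1).

The two strings of $T \cap B'$ have disjoint bridge disks whose shadows $r$ and $r'$ form an embedded path $r \cup \beta \cup r'$. It follows that $(B', T \cap B')$ is a product $(E, \{\text{two points}\}) \times I$. Gluing $R$ to it along $E$ therefore gives a tangle homeomorphic to $R$. The tangle in (2) is obtained by gluing this to $T \cap B''$ along $F$, and so it is trivial.
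\end{proof}

\section{Fourth powers in the 4-strand braid group} \label{sec:braids}

The goal of this section is the following proposition.

\begin{proposition} \label{prop:four}
Let $r$ and $\beta$ be arcs in a disk with four marked points, and suppose that they have exactly one endpoint in common. Then there is a $g \in N_4$ such that $g(r)$ is isotopic to an arc which meets $\beta$ only in that endpoint.
\end{proposition}

Let $G$ be the quotient of $B_4$ by $N_4$ and by the central full twist $(\sigma_1\sigma_2\sigma_3)^4$. These consist of pure braids, so every element of $G$ induces a permutation of $\{1,2,3,4\}$. Write $a,b,c$ for the images of $\sigma_1,\sigma_2,\sigma_3$, and set
\[
G_0 = \langle a,b \rangle, \qquad z = (ab)^3, \qquad P_0 = \langle a,z \rangle, \qquad P = \langle a,c,z \rangle.
\]
The element $z$ is central in $G_0$.

\begin{lemma} \label{lemma:cube}
If the permutation of $g \in G_0$ does not preserve $\{1,2\}$, then $g \in P_0 b P_0$.
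\end{lemma}

\begin{proof}
Since $z$ is central in $G_0$ and lies in $P_0$, it is enough to work in the group
\[
O = \langle a,b \mid aba = bab,\ (ab)^3 = a^4 = 1 \rangle.
\]
In terms of the generators $aba$ and $ab$, this is the triangle group of type $(2,3,4)$. Hence $O$ is the rotation group of a cube, with $a$ and $b$ acting as quarter turns about the third and first coordinate axes. The permutation of an element is its action on the three axes.

Let $e$ be a unit vector on the third axis. The subgroup $\langle a \rangle$ is the stabilizer of $e$, and it permutes transitively the four coordinate unit vectors orthogonal to $e$. If $g$ moves the third axis, then $ge = a^k b e$ for some $k$, so that $g \in a^k b \langle a \rangle$.
\end{proof}

\begin{lemma} \label{lemma:lattice}
There is a normal subgroup $\Lambda \subset G$ such that
\begin{enumerate}
\item $G = \Lambda G_0$,
\item every element of $\Lambda$ preserves each of the three partitions of $\{1,2,3,4\}$ into pairs, and
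\item every element of $\Lambda$ has the form $\lambda_1 \cdot b\lambda_2 b^{-1}$ with $\lambda_1,\lambda_2 \in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid relation gives $z = ab^2ab^2 = a^2ba^2b$. Let $d = a^{-1}z$, which lies in $P_0$ and commutes with $a$. Since $b^4 = 1$, we have $d = b^2ab^2 = b^2ab^{-2}$, and hence
\[
d^4 = 1 \qquad \text{and} \qquad dbd = bdb.
\]
The full twist on four strands is $z \cdot cba^2bc = ad \cdot c \cdot a^{-1}d \cdot c$. As $a$ commutes with $c$ and $d$, the triviality of the full twist says that
\[
(dc)^2 = 1.
\]

For the rest of the proof we write $g(x)$ for $gxg^{-1}$. Define
\[
v = cd^{-1}, \qquad v' = z(v), \qquad w = b(v), \qquad w' = z(w) = b(v'),
\]
and let $\Lambda = \langle v,v',w,w' \rangle$.

We first show that $\Lambda$ is abelian. We have $a(v) = v$, so $z^k(v) = d^k(v)$ for all $k$. Using $dc = c^{-1}d^{-1}$, we compute
\begin{align*}
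z^2(v) &= d^2cd = dc^{-1} = v^{-1}, \\
vv' &= cd^{-1} \cdot dcd^{-2} = c^2d^{-2}, \\
v'v &= dcd^{-2} \cdot cd^{-1} = c^{-1}dcd^{-1} = c^{-2}d^{-2}.
\end{align*}
Since $c^4 = 1$, the elements $v$ and $v'$ commute, and therefore so do $w$ and $w'$. Because $z$ is central in $G_0$, conjugation by $z^2$ inverts $g(v)$ for every $g \in G_0$.

Now substitute $c = vd$ into $cbc = bcb$. This gives $v \cdot d(w) \cdot dbd = w \cdot bdb$, so that
\begin{equation} \label{eq:first}
v \cdot d(w) = w.
\end{equation}
Conjugating by $a$, we also have
\begin{equation} \label{eq:second}
v \cdot w' = a(w).
\end{equation}
All six terms in these two equations are $G_0$-conjugates of $v$. Conjugating by $z^2$ and then taking inverses therefore gives $d(w) \cdot v = w$ and $w' \cdot v = a(w)$. Hence $v$ commutes with $w$ and with $w'$. Conjugating by $z$ shows that $v'$ commutes with $w'$ and with $w^{-1}$. Thus $\Lambda$ is abelian, and (3) follows because $v,v' \in P$.

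Next we show that $\Lambda$ is normal. It is preserved by $z$. As $z$ commutes with $a$ and $b$, to see that these preserve $\Lambda$ we need only consider one of $v,v'$ and one of $w,w'$. We have $a(v) = v$ and $b(v) = w$, and $a(w) \in \Lambda$ by \eqref{eq:second}. Conjugating \eqref{eq:second} by $b$ gives
\[
w \cdot b(w') = (bab)(v) = (aba)(v) = a(w),
\]
so $b(w') \in \Lambda$ as well. Since $a$ and $b$ have finite order, $G_0$ normalizes $\Lambda$. The remaining generator $c = vd$ lies in $\Lambda G_0$. Hence $\Lambda$ is normal and (1) holds.

Finally, the permutation of $v$ is $(12)(34)$, which preserves all three partitions. So do its conjugates, and this proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Choose coordinates in which $r$ is the standard arc joining the points $1$ and $2$, and choose $f \in B_4$ with $f(r) = \beta$. By hypothesis, $f$ does not preserve the partition $\{1,2\} \cup \{3,4\}$. Write the image $\bar{f} \in G$ as $\lambda g_0$ with $\lambda \in \Lambda$ and $g_0 \in G_0$. By Lemma \ref{lemma:lattice}(2), $g_0$ does not preserve this partition either, so Lemma \ref{lemma:cube} gives $g_0 = p_1bp_2$ with $p_1,p_2 \in P_0$. Applying Lemma \ref{lemma:lattice}(3) to $p_1^{-1}\lambda p_1$, we find
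\[
\bar{f} = p_1 \cdot \lambda_1 b \lambda_2 b^{-1} \cdot bp_2 = (p_1\lambda_1)\, b\, (\lambda_2p_2) \in PbP.
\]

The braids $\sigma_1$, $\sigma_3$, $(\sigma_1\sigma_2)^3$ and $(\sigma_1\sigma_2\sigma_3)^4$ all preserve $r$ up to isotopy, and the last one is central. Hence $f = g\, p\, \sigma_2\, p'$, where $g \in N_4$ and the braids $p$ and $p'$ preserve $r$. The homeomorphism $gp$ then carries the pair $(r, \sigma_2(r))$ to the pair $(g(r), \beta)$, up to isotopy of each arc. The arcs $r$ and $\sigma_2(r)$ can be drawn to meet only in the point $1$, which completes the proof.
\end{proof}

\section{Three-string tangles} \label{sec:three}

We can now prove Theorem \ref{thm:primitive}, whose statement we repeat.

\primitive*

\begin{proof}
Suppose first that $T$ has two strings, and let $r$ be a shadow. It has exactly one endpoint in common with $\beta$. Remove from $\partial B$ a small disk disjoint from $r$, $\beta$ and the marked points, and apply Proposition \ref{prop:four} in what remains. Then $gT$ is the required tangle.

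Now let $T$ have three strings. Let $\Gamma$ be the graph whose vertices are the isotopy classes of arcs joining endpoints of different strings. Two vertices span an edge if they have disjoint representatives and join different pairs of strings. Call a vertex \emph{good} if it is primitive for some trivial tangle 4-equivalent to $T$. We must show that every vertex is good.

\emph{Step 1: every neighbor of a good vertex is good.} Let $\gamma$ be primitive for a trivial tangle $T'$ which is 4-equivalent to $T$, and let $\gamma'$ be a neighbor of $\gamma$. Exactly one string $s$ of $T'$ has no endpoint on $\gamma$. By Lemma \ref{lemma:primitive}(1), it has a shadow $r$ disjoint from $\gamma$. The complement of a thin neighborhood of $\gamma$ is a disk with four marked points which contains both $r$ and $\gamma'$. Since $\gamma'$ joins a different pair of strings than $\gamma$ does, exactly one of its endpoints lies on $s$. Proposition \ref{prop:four} now gives $g \in N_4$ such that $\gamma'$ is primitive for $gT'$. Hence $\gamma'$ is good.

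\emph{Step 2: vertices with the same endpoints lie in the same component of $\Gamma$.} The pure mapping class group of the marked sphere acts on $\Gamma$, and it is transitive on the arcs with a given pair of endpoints. Fix a vertex $\gamma$. The mapping classes which preserve the component of $\gamma$ form a subgroup, so it is enough to show that this subgroup contains a generating set.

Place the six marked points at the vertices of a convex hexagon which has $\gamma$ as a side. The pure mapping class group is generated by the full twists $\tau_\delta$ along the sides and diagonals $\delta$, these being the standard generators of the pure braid group \cite[Section 9.3]{FM12}. If $\delta$ equals $\gamma$ or is disjoint from it, then $\tau_\delta$ fixes $\gamma$. Otherwise $\delta$ meets $\gamma$ in one endpoint, and a neighborhood $D$ of $\gamma \cup \delta$ is a disk with three marked points which contains both $\gamma$ and $\tau_\delta(\gamma)$.

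Let $s$ be the string with no endpoint on $\gamma$. At most one endpoint of $s$ lies in $D$. Hence the three marked points outside $D$ include an endpoint of $s$ and an endpoint of another string. An arc outside $D$ joining these two points is a neighbor of both $\gamma$ and $\tau_\delta(\gamma)$. Thus $\tau_\delta$ preserves the component of $\gamma$.

To finish, choose disjoint shadows for the strings of $T$, and choose an arc $\beta_0$ with the same endpoints as $\beta$ whose interior misses these shadows. Then $\beta_0$ is primitive for $T$. By Steps 1 and 2, $\beta$ is good.
\end{proof}

\begin{corollary} \label{cor:gluing}
Let $T_1$ and $T_2$ be 4-trivial tangles with at most three strings each. Glue them along disks containing two marked points. If no closed component is formed, then the result is 4-trivial.
\end{corollary}

\begin{proof}
We may assume that both tangles are trivial. Since no closed component is formed, the two marked points lie on different strings in at least one of them, say $T_1$. The gluing disk is a regular neighborhood of an arc $\beta$ joining these points. By Theorem \ref{thm:primitive}, we can make $\beta$ primitive for $T_1$ using 4-moves. Now apply Lemma \ref{lemma:primitive}(2).
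\end{proof}

\section{Knots and links of trunk at most six} \label{sec:trunk}

Let $h \colon S^3 \to \mathbb{R}$ be the standard height function. Let $L$ be a link which misses the two poles, such that $h|_L$ is Morse with distinct critical values and every regular level meets $L$ in at most six points. For a regular value $t$, let $L_t$ be the part of $L$ in the ball $\{h \geq t\}$.

\begin{lemma} \label{lemma:sweep}
If $L_t$ has no closed component, then it is a 4-trivial tangle.
\end{lemma}

\begin{proof}
We induct on the number of critical points above the level $t$, starting from the empty tangle. Between critical values the homeomorphism type of the tangle does not change. Passing a maximum glues on a trivial 1-string tangle along a disk with no marked points, and this preserves 4-triviality. Passing a minimum glues on a trivial 1-string tangle along a disk with two marked points. The tangle above the minimum has at most three strings and no closed component is formed, so Corollary \ref{cor:gluing} applies.
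\end{proof}

The remaining statements of the introduction about 4-moves now follow quickly.

\main*

\begin{proof}
Take $t$ just above the lowest point of the knot. Below this level the knot is a trivial 1-string tangle, and above it the knot is a 4-trivial 1-string tangle by Lemma \ref{lemma:sweep}. The union of two trivial 1-string tangles is the unknot.
\end{proof}

\algebraic*

\begin{proof}
Algebraic tangles are built from trivial 2-string tangles by repeatedly gluing along disks with two marked points. Those which occur here, and the tangles from which they are built, are proper parts of a knot and so have no closed components. By Corollary \ref{cor:gluing} and induction they are 4-trivial.

Now sweep down through the diagram as in Lemma \ref{lemma:sweep}. Passing a crossing which has been replaced glues on a 4-trivial 2-string tangle along a disk with two marked points, and Corollary \ref{cor:gluing} applies to this step too. We conclude as in the proof of Theorem \ref{thm:main}.
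\end{proof}

\links*

\begin{proof}
If some level sphere separates the two components, then Theorem \ref{thm:main} applies to each of them and we obtain the unlink. Otherwise, some regular level meets both components. Neither side of this level contains a closed component, so both sides are 4-trivial by Lemma \ref{lemma:sweep}, applied to $h$ and to $-h$. We may therefore assume that the link is in $n$-bridge position with $n \leq 3$.

Suppose that $n = 3$. As there are only two components, some lower string has its endpoints on different upper strings. Transfer a neighborhood of its bridge disk to the upper ball. The lower tangle becomes a trivial 2-string tangle, and the upper one becomes a 4-trivial 2-string tangle by Corollary \ref{cor:gluing}. Hence we may assume that $n = 2$.

The link is now the plat closure of a 4-strand braid in $\langle \sigma_1,\sigma_2 \rangle$. Multiplying this braid on either side by $\sigma_1$ or by $(\sigma_1\sigma_2)^3$ does not change the closure. Hence the 4-equivalence class depends only on a double coset $\langle a \rangle g \langle a \rangle$ in the group $O$ from the proof of Lemma \ref{lemma:cube}. There are three double cosets, according as $ge$ equals $e$, is orthogonal to $e$, or equals $-e$. They contain $1$, $b$ and $b^2$, whose closures are the unlink, the unknot and the Hopf link. Finally, a 4-move preserves the number of components and the parity of the linking number.
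\end{proof}

\section{Type B unknotting} \label{sec:typeB}

Let $K$ be a strongly invertible knot. Following \cite{BC24}, the images of $K$ and of the axis in the quotient 3-sphere form a theta graph $\overline{K} \cup h_1 \cup h_2$, where $h_1$ and $h_2$ are the two halves of the axis. If this graph is planar, then $K$ is the unknot.

Call a 4-move on the theta graph \emph{mixed} if one of its two strands belongs to $\overline{K}$ and the other belongs to the axis. A mixed 4-move winds a strand of $\overline{K}$ twice around the axis. Upstairs it adds one full twist to a pair of strands exchanged by the symmetry, and this is a type B move. It is therefore enough to make the graph planar using mixed 4-moves.

Let $S \subset S^3$ be a sphere with five marked points $x_1,x_2,x_3,y_1,y_2$. An arc $\alpha \subset S$ joining two of the $x_i$ determines a graph in either complementary ball, as follows. Push the interior of $\alpha$ into the ball. Then choose a disk disjoint from $\alpha$ which contains the other three marked points, and join these points to a vertex by the cone in a thin collar of that disk. Up to isotopy the result depends only on $\alpha$. If $\alpha$ and $\beta$ are two such arcs with exactly one endpoint in common, we obtain a theta graph $\Theta(\alpha,\beta)$ by using $\alpha$ on one side of $S$ and $\beta$ on the other.

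\begin{definition} \label{def:symmetric}
A strongly invertible knot $K$ is \textbf{symmetrically 3-bridge} if its quotient graph has the form $\Theta(\alpha,\beta)$, with $\overline{K}$ passing through $x_1,x_2,x_3$ and $h_j$ passing through $y_j$.
\end{definition}

In this case the preimage of $S$ is a 3-bridge sphere for $K$, and the symmetry preserves each of its sides.

\begin{example}
The quotient of $J \# rJ$ is a planar theta graph with the knot $J$ tied in the edge $\overline{K}$. If $J$ is a 2-bridge knot, this edge can be drawn with a single maximum and a single minimum between the two vertices. Hence $J \# rJ$ is symmetrically 3-bridge.
\end{example}

Fix an arc $\alpha$ from $x_1$ to $x_2$ and an arc $\beta_0$ from $x_2$ to $x_3$ which meet only in $x_2$. Canceling the corresponding maximum and minimum shows that $\Theta(\alpha,\beta_0)$ is planar. Let $\mathcal{G}$ be the pure mapping class group of the marked sphere $S$, and let $P_\alpha$ and $P_\beta$ be the stabilizers of $\alpha$ and $\beta_0$. Let $N \subset \mathcal{G}$ be the normal subgroup generated by the squares of the Dehn twists about all curves enclosing exactly one $x_i$ and one $y_j$. Inserting an element of $N$ along $S$ changes a graph $\Theta(\alpha,\beta)$ by mixed 4-moves.

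\begin{proposition} \label{prop:mixed}
We have $\mathcal{G} = N P_\alpha P_\beta$.
\end{proposition}

\begin{proof}
Let $X = S - \{x_1,x_2,x_3\}$. Point pushing identifies $\mathcal{G}$ with the fundamental group of the complement of the diagonal in $X \times X$, and the pushes of $y_1$ form a normal subgroup $F \cong \pi_1(X - y_2, y_1)$; see \cite[Sections 4.2 and 9.1]{FM12}. Choose standard simple loops $a_1,a_2,a_3,t$ at $y_1$, encircling $x_1,x_2,x_3,y_2$ respectively, with
\[
a_1a_2a_3t = 1.
\]
We can arrange that $a_3$ and $t$ miss $\alpha$, and that $a_1$ and $t$ miss $\beta_0$. Then $a_3,t \in P_\alpha$ and $a_1,t \in P_\beta$. From now on we work in $\mathcal{G}/N$, keeping the same names for elements and subgroups.

The push $a_i$ is a Dehn twist about a curve enclosing $x_i$ and $y_1$, so $a_i^2 = 1$. The Dehn twist about the curve parallel to $ta_1$ which encloses $x_1$ and $y_2$ conjugates $t$ by $(ta_1)^{\pm 1}$. Its square is trivial in $\mathcal{G}/N$, so $t$ commutes with $(ta_1)^2$, and hence with $a_1ta_1$. In the same way $t$ commutes with $a_3ta_3$. Set
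\[
u = t^{-1} = a_1a_2a_3, \qquad u_1 = a_1ua_1 = a_2a_3a_1, \qquad u_3 = a_3ua_3 = a_3a_1a_2,
\]
and let $M = \langle u,u_1,u_3 \rangle$. We have shown that $u$ commutes with $u_1$ and $u_3$. Using only $a_i^2 = 1$, one checks that
\[
a_1u_3a_1 = u_1^{-1}u_3^{-1}u^{-1} \qquad \text{and} \qquad a_3u_1a_3 = u^{-1}u_1^{-1}u_3^{-1}.
\]
Thus $a_1$ and $a_3$ normalize $M$. Since $a_1$, $a_3$ and $t$ generate $F$, the subgroup $M$ is the normal closure of $t$ in $F$. A pure mapping class sends the loop $t$ to one of its conjugates, so $M$ is also the normal closure of $t$ in $\mathcal{G}/N$.

Conjugating the relation $[u,u_3] = 1$ by $a_1$ shows that $u_1$ commutes with $u_1^{-1}u_3^{-1}u^{-1}$, and therefore with $u_3$. Hence $M$ is abelian. As $u,u_3 \in P_\alpha$ and $u_1 \in P_\beta$, it follows that
\begin{equation} \label{eq:M}
M \subset P_\alpha P_\beta.
\end{equation}

The element $t$ is a meridian of the diagonal in $X \times X$, so killing it in $\mathcal{G}$ leaves $\pi_1(X) \times \pi_1(X)$. In $(\mathcal{G}/N)/M$, the loops around $x_1$, $x_2$ and $x_3$ in each factor have trivial squares. This group is therefore a quotient of $(\mathbb{Z}/2\mathbb{Z})^2 \times (\mathbb{Z}/2\mathbb{Z})^2$. It is generated by the pushes of $y_1$ and $y_2$ around $x_3$, which come from $P_\alpha$, and their pushes around $x_1$, which come from $P_\beta$. Being abelian, it is the product of the images of $P_\alpha$ and $P_\beta$. Since $M$ is normal, we get $\mathcal{G}/N = P_\alpha M P_\beta$, and this equals $P_\alpha P_\beta$ by \eqref{eq:M}.
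\end{proof}

\typeB*

\begin{proof}
After relabeling the $x_i$ and changing coordinates, the quotient graph is $\Theta(\alpha,\beta)$, where $\alpha$ is the arc fixed above and $\beta$ joins $x_2$ to $x_3$. Choose $f \in \mathcal{G}$ with $f(\beta_0) = \beta$. By Proposition \ref{prop:mixed}, we can write $f = npp'$ with $n \in N$, $p \in P_\alpha$ and $p' \in P_\beta$. Then $\beta = np(\beta_0)$, so mixed 4-moves change $\Theta(\alpha,\beta)$ into
\[
\Theta(\alpha, p(\beta_0)) = \Theta(p(\alpha), p(\beta_0)) \cong \Theta(\alpha,\beta_0).
\]
This graph is planar, and the mixed 4-moves lift to a sequence of type B moves which unknots $K$.
\end{proof}

\end{document}
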